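\documentclass[prd,aps,twocolumn,a4paper,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\lm{{\ell m}}
\def\im{\,{\rm Im}\,}
\def\re{\,{\rm Re}\,}
\def\artanh{\,{\rm artanh}\,}

\begin{document}

\title{Multipolar hierarchy of merger amplitudes and its breakdown\\
by nonlinear memory in the intermediate-mass-ratio regime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Effective-one-body waveform models reach intermediate mass ratios by
interpolating between numerical relativity and the test-mass limit. Nagar
{\it et al.} supported this interpolation with an empirical finding: the
rescaled merger amplitudes follow the same exponential hierarchy in $(\ell,m)$
at all mass ratios, and the agreement improves when memory is included. Here we
show analytically that this universality cannot extend to all multipoles. For a
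small body plunging from the last stable orbit of a Schwarzschild black hole, we
first derive the large-$\ell$ merger amplitudes for every $m/\ell$ and both
parities. We then obtain, in closed form, the high multipoles $(L,M)$ of the
nonlinear memory generated during merger and ringdown. At fixed $M$ they scale
as $\nu^2L^{-9/2}e^{-0.647L}$ times an explicit periodic function of $\ln L$,
where $\nu$ is the symmetric mass ratio. The test-mass amplitudes of the same
modes scale as $\nu L^{-7/2}e^{-1.351L}$. The small-$\nu$ expansion is therefore
not uniform in $L$, and the leading memory term overtakes the test-mass hierarchy
at $L\sim1.42\ln(1/\nu)$. Extrapolated to mass ratios between 7 and 128, the
formulas place this crossing between $L\approx7$ and $L\approx12$.
\end{abstract}

\maketitle

\section{Introduction}

Black hole binaries with mass ratios from ten to a few thousand are targets of
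both LISA and third-generation ground-based detectors. Their signals are rich in
subdominant multipoles, and they lie at or beyond the reach of numerical
relativity (NR). Effective-one-body (EOB) models~\cite{BD} cover this range by
joining NR data at comparable masses to test-mass waveforms. This requires a
rule for how each multipole depends on the symmetric mass ratio $\nu$.

Nagar {\it et al.}~\cite{Nagar22} tested the {\tt TEOBResumS} model against
simulations with mass ratios up to $q=128$ and put forward such a rule. Their
starting point was the test-mass fit of Ref.~\cite{BNZ} for the peak amplitudes,
\be
\label{eq:fit}
A_\lm^{\rm max}/\nu\approx e^{c_1m+c_2\ell},
\ee
with coefficients tabulated for each $\ell$. After removing the Newtonian
dependence on $\nu$, they found the same pattern in NR data with $\ell\le8$ and
proposed that it is universal. They also noted that adding the nonlinear
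memory~\cite{Mitman} brings the NR data closer to the test-mass values, most
visibly for the $(2,0)$ mode.

Both ingredients have been studied in detail. The waveform of the geodesic
plunge~\cite{HK,FO,RS} has been computed up to $\ell=12$~\cite{KCP}, and
test-mass data continue to inform EOB merger models~\cite{Nishimura,ABN}. The
nonlinear memory~\cite{Chr,BlD,Favata} is known for small-mass-ratio
inspirals~\cite{Cunningham,EN}, and has been surveyed numerically at
intermediate mass ratios~\cite{Islam} and related to quasinormal mode (QNM)
amplitudes~\cite{Shi}. The closest work to ours is that of Bourg
{\it et al.}~\cite{Bourg}, who computed the $O(\nu^2)$ memory of the geodesic
plunge numerically and displayed its dominant $(2,0)$ mode. Large-$\ell$ methods
have been applied to QNM excitation factors~\cite{DO} and to quadratic
QNMs~\cite{Bucciotti}. We are not aware of a determination of the merger memory
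at large multipole order, or of the range of validity of Eq.~\eqref{eq:fit} at
finite $\nu$.

The purpose of this paper is to supply both. Our main result,
Eq.~\eqref{eq:main} below, gives the exponential rate, the power law and the
prefactor of the merger memory. Its rate is less than half that of the linear
modes with the same indices. The reason is that modes with large $\ell$ and small
$m$ are hard to excite directly, but they receive memory from the much louder
modes with $m\approx0.9\,\ell$. Our tools are standard: complex stationary points
of semiclassical matrix elements~\cite{LL}, and the matching of WKB solutions
across the top of the potential barrier~\cite{Breuer,SW}.

The paper is structured as follows. Section~\ref{sec:setup} defines the plunge
waveform and its memory. Section~\ref{sec:hier} derives the linear hierarchy, and
Sec.~\ref{sec:mem} derives the memory that it generates. Section~\ref{sec:range}
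compares the two, and Sec.~\ref{sec:end} summarizes the results and their limits.
We set $G=c=1$ and take the mass of the large black hole as the unit, so that the
small mass is $\nu$ at leading order.

\section{Plunge waveform and memory}
\label{sec:setup}

We use Regge-Wheeler-Zerilli normalized multipoles,
\be
h\equiv{\cal D}_L(h_+-ih_\times)=\sum_\lm{\cal N}_\ell\Psi_\lm\,{}_{-2}Y_\lm ,
\ee
where ${\cal D}_L$ is the distance and ${\cal N}_\ell^2=(\ell+2)!/(\ell-2)!$.
Reflection symmetry gives $\Psi_{\ell,-m}=(-1)^\ell\bar\Psi_\lm$. We write
$f=1-2/r$, $x=r+2\ln(r/2-1)$ and $u=t-x$, and we define
\be
\Lambda=\ell+\tfrac12,\quad \mu=\frac m\Lambda,\quad
w=\frac\omega\Lambda,\quad w_c=\frac1{\sqrt{27}} .
\ee
Here $\omega$ is the frequency, and $w_c$ is both the orbital frequency and the
instability rate of the light ring. The symbol $\simeq$ denotes the leading term
at large multipole order, while $c$ and $C_1$ denote positive constants
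independent of the multipole indices.

\subsection{Test-mass plunge}

The geodesic that leaves the last stable orbit has specific energy
$E=2\sqrt2/3$ and angular momentum $j=2\sqrt3$. We parametrize it by
\be
z=\sqrt{6/r-1},\quad y=1+z^2=6/r,\quad s=\sqrt{1+y}.
\ee
The last stable orbit, the light ring and the horizon are at $z=0$, $1$ and
$\sqrt2$. The motion is given by $u^r=-z^3/3$, $dz/d\tau=z^2/r^2$,
$\phi=-2\sqrt3/z$ and
\be
\label{eq:t}
t=-\sqrt2\left(\frac{36}z+\frac{12z}y+44\arctan z\right)
+2\ln\frac{\sqrt2+z}{\sqrt2-z}.
\ee

In terms of the master functions of Refs.~\cite{MP,HE},
$\Psi_\lm=(\Psi^{\rm even}_\lm-i\Psi^{\rm odd}_\lm)/2$. Both functions obey
$(-\partial_t^2+\partial_x^2-V)\Psi={\cal S}$ with $V=\Lambda^2f/r^2+O(1)$. In
the notation of those references, the leading terms of the sources are
\begin{align}
{\cal S}^{\rm even}&\simeq\frac{2rf}{\Lambda^2}g_{ab}Q^{ab}-\frac frQ^\sharp,
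\nonumber\\
{\cal S}^{\rm odd}&\simeq\frac{2r}{\Lambda^2}
\left(\partial_tP^r+f\partial_xP^t\right).
\label{eq:src}
\end{align}
Let $\varrho=8\pi\nu e^{-im\phi}\delta(r-r(t))/(r^2u^t)$, and let $Y$ and $Y'$ be
the values of $Y_\lm$ and $\partial_\theta Y_\lm$ at $(\pi/2,0)$. For the
particle,
\begin{gather}
g_{ab}Q^{ab}=-(1+j^2/r^2)Y\varrho,\qquad P^a\simeq2ju^aY'\varrho/\Lambda^2,
\nonumber\\
Q^\sharp\simeq2j^2(1-2\mu^2)Y\varrho/\Lambda^2 .
\end{gather}
Let ${\cal X}$ be the homogeneous solution that is ingoing at the horizon and has
unit incident amplitude at infinity. The Fourier transform of the waveform is
\be
\label{eq:FT}
\tilde\Psi_\lm(\omega)=\frac{4\pi i\nu}{\omega\Lambda^2}
\int\frac{d\tau}r\,e^{i\omega t-im\phi}\,\sigma_\lm{\cal X}(r).
\ee
Here $\sigma_\lm$ is a first-order differential operator whose coefficients grow
at most as powers of $\Lambda$. We need its value only at a stationary point of
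the phase, where ${\cal X}\propto\exp(i\Lambda\int p\,dx)$ with
$p^2=w^2-f/r^2$. There the derivatives $\partial_t$ and $\partial_x$ in
Eq.~\eqref{eq:src} become $-i\Lambda w$ and $-i\Lambda p$. The stationarity
condition is $wE+pu^r=\mu jf/r^2$. With
\be
\beta=\sqrt{1-\mu^2}\;j/r ,
\ee
it implies $(wu^r+pE)^2=-(1+\beta^2)f^2/r^2$. At the point found below one has
$wu^r+pE=-i(f/r)\sqrt{1+\beta^2}$, and so
\be
\label{eq:sigma}
\sigma_\lm\simeq(1+2\beta^2)\,Y-\frac{2ij}{r\Lambda}\sqrt{1+\beta^2}\;Y' .
\ee
The first term is present for even $\ell+m$ and the second for odd $\ell+m$.

\subsection{Nonlinear memory}

We reserve the indices $(L,M)$ for the memory, with $\Lambda_L=L+1/2$. The Bondi
balance law for the electric-parity part of the strain is~\cite{Favata,Mitman}
\be
\label{eq:balance}
{\cal N}_L^2\,\dot\Psi_{LM}=4\dot{\cal M}_{LM}
+\oint d\Omega\,|\dot h|^2\,\bar Y_{LM},
\ee
where ${\cal M}$ is the mass aspect. The flux term defines the nonlinear memory
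$\Psi^{\rm mem}_{LM}(u)$ up to a constant. We study its change after a fixed
retarded time $u_1$,
\be
\label{eq:defmem}
\Delta\Psi_{LM}={\cal N}_L^{-2}\int_{u_1}^\infty du
\oint d\Omega\,|\dot h|^2\,\bar Y_{LM}.
\ee
At order $\nu^2$ this depends only on the linear waveform. In the frame used in
Ref.~\cite{Bourg}, where the final shear vanishes, it equals
$-\Psi^{\rm mem}_{LM}(u_1)$. It is zero for odd $L+M$ by reflection symmetry.

Throughout, $u_1$ is any sufficiently late time that does not depend on the
multipole indices. The mode $\ell$ will turn out to peak at
$u=w_c^{-1}\ln\ell+O(1)$. For large $\ell$, the window $u\ge u_1$ therefore
contains the rise, the peak and the ringdown, and the leading results do not
depend on $u_1$. We call $A_\lm=\max_{u\ge u_1}|\Psi_\lm|$, computed from the
linear waveform, the merger amplitude.

\section{Multipolar hierarchy at merger}
\label{sec:hier}

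The linear hierarchy is controlled by the root $y_\mu$ of the polynomial
\be
\label{eq:Pi}
\Pi(y)=(1-\mu^2)y^4(y-3)+3y^3+(3-8\sqrt2\mu)y^2+12
\ee
that is listed in Table~\ref{tab:1}. Introduce the elementary function
\be
\label{eq:T}
T=rs+2\ln\frac{(s+1)(2+s)}{(s-1)(2-s)}
\ee
and the ratio $R=(s-\sqrt3)/(s+\sqrt3)$. All branches are continued from real
$1<z<\sqrt2$ into $\im z>0$. At $y=y_\mu$ we define
\begin{gather}
a=w_c\im(t+T),\quad b=\im\phi,\quad S=a-\mu b,\nonumber\\
\chi=a+\arg R,\qquad B=24\pi\,3^{-1/4}|\Pi'|^{-1/2}.
\label{eq:abS}
\end{gather}
We show in this section that, for $m\to\infty$ with $0\le\mu\le1$,
\be
\label{eq:Alm}
A_\lm\simeq\nu\,\frac{B\,|\sigma_\lm|}{\sqrt{2e\sin\chi}}\;
\Lambda^{-7/2}e^{-\Lambda S(\mu)} .
\ee
The case of fixed $m$ is given in Eq.~\eqref{eq:Afixed}.

Every number we derive is the value of an explicit function at a root of
Eq.~\eqref{eq:Pi}. We take two properties of these functions of $\mu$ from their
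tabulated values: (i) $\chi<\pi$ on $[0,1]$, and (ii) $b$ exceeds $1$ on
$[0,3/4]$ and decreases on $[3/4,1]$.

\begin{table}[t]
\caption{\label{tab:1}The complex emission point $y_\mu=6/r$ and the quantities
of Eq.~\eqref{eq:abS}. The row $\mu=0.895$ is the one that controls the memory.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\mu$ & $y_\mu$ & $S$ & $b$ & $\chi$ & $B$\\
\hline
0     & $2.037+1.373i$ & 1.351 & 1.177 & 2.677 & 7.25\\
0.25  & $1.989+1.131i$ & 1.057 & 1.168 & 2.746 & 8.68\\
0.5   & $1.953+0.925i$ & 0.769 & 1.130 & 2.803 & 10.6\\
0.75  & $1.923+0.734i$ & 0.496 & 1.051 & 2.836 & 13.4\\
0.895 & $1.909+0.624i$ & 0.348 & 0.978 & 2.834 & 15.9\\
1     & $1.899+0.540i$ & 0.249 & 0.905 & 2.818 & 18.4\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Radial solution near the light-ring frequency}

Put $\omega=w_c(\Lambda+\epsilon)$. At $w=w_c$ the radial momentum is
\be
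p=\tfrac12w_c(1-z^2)s=w_c\,dT/dx ,
\ee
which is negative inside the light ring. The first order in $\epsilon$ involves
$\int w_c^2\,dx/p=w_cT+\ln R$.

Near the light ring $x=x_c$, the variable $\xi=w_c\sqrt{2\Lambda}\,(x-x_c)$
reduces the radial equation to ${\cal X}''+(\xi^2/4+\epsilon){\cal X}=0$. Its
parabolic-cylinder solution connects the incident wave
$\xi^{-1/2-i\epsilon}e^{-i\xi^2/4}$ to the transmitted wave
\be
\frac{e^{\pi\epsilon/2}}{\sqrt{2\pi}}\,\Gamma(\tfrac12-i\epsilon)\,
|\xi|^{-1/2+i\epsilon}e^{i\xi^2/4}.
\ee
We match both to WKB solutions. Near the light ring $R\approx-(x-x_c)/54$, while
at infinity $T\to x+3+4\ln2$ and $R\to-(2-\sqrt3)$. The result inside the light
ring is
\be
\label{eq:X}
{\cal X}\simeq\sqrt{\frac{w_c}{-p}}\;
\frac{\Gamma(\frac12-i\epsilon)}{\sqrt{2\pi}}\,
(-i\Lambda K_0R)^{i\epsilon}\,e^{i\omega(T-T_0)},
\ee
with $K_0=216(2-\sqrt3)$ and $T_0=2T|_{z=1}-3-4\ln2$. The connection is uniform
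through the barrier top~\cite{Olver75}. For real $|w-w_c|\le\delta$, with
$\delta$ small, the neglected terms change $\ln|{\cal X}|$ by
$O(\epsilon^2/\Lambda)+o(1)$.

\subsection{Complex emission point}

Inserting Eq.~\eqref{eq:X} in Eq.~\eqref{eq:FT} gives the rapid phase
$\Lambda\Phi$, where $\Phi=w_c(t+T-T_0)-\mu\phi$. Its derivative is
\begin{gather}
\Phi'(z)=\frac{2\sqrt3}{z^2}\,(G-\mu),\qquad G=\frac{4\sqrt2-N}D,\\
N=z^3(1-z^2)s,\qquad D=(1+z^2)^2(2-z^2).\nonumber
\end{gather}
If $G_-$ denotes $G$ with the sign of $N$ reversed, then
\be
\label{eq:factor}
\Pi=y^2D\,(G-\mu)(G_--\mu).
\ee
We work in the wedge $0<\arg z<\pi/4$, which is the half disc $|r-3|<3$,
$\im r<0$. We need to locate the stationary points, to show that the contour can
be moved through one of them, and to check that Eq.~\eqref{eq:X} holds there.

{\it Stationary point.} For $\mu=\pm1$ the cubic $\Pi$ has no positive root, so
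$G\ne\pm1$ for real $z>0$. Since $G(0)=2\sqrt2$ and $G$ has a simple pole at the
horizon, $G>1$ on $(0,\sqrt2)$ and $G<-1$ on $(\sqrt2,\infty)$. Also $G\to-1$ at
infinity. On the upper edge of the wedge, $z^2=iv$ with $v>0$, we have
$D=2+i(3v+v^3)$. Hence $\alpha\equiv\arg D$ lies in $(0,\pi/2)$, and
\be
\label{eq:ray}
\arg(-N/D)=-\frac\pi4-\frac{3\alpha}2\in\left(-\pi,-\frac\pi4\right).
\ee
Both terms of $G$ thus have negative imaginary part on this edge. Going around
the wedge, $\arg(G-\mu)$ gains $\pi$ at the pole and another $\pi$ along the
edge. For $-1<\mu\le1$ there is therefore exactly one stationary point $z_\mu$
in the wedge, and it is simple. By Eq.~\eqref{eq:factor} it is a root of $\Pi$.

{\it Contour.} Let $H=\im\Phi$, so that the integrand has modulus
$e^{-\Lambda H}$. The physical worldline $(0,\sqrt2)$ is the level curve $H=0$,
and $H$ increases into the wedge. On $(\sqrt2,\infty)$ we have $H=4\pi w_c$. For
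small $H_0>0$, the level curve $H=H_0$ joins $z=0$ to the horizon. Now increase
$H_0$.

The curve cannot reach the upper edge. At a first contact the gradient of $H$
would point along the outward normal, so $z\Phi'$ would be positive. This means
$\arg(G-\mu)=\pi/4$, which contradicts $\im G<0$. The curve also cannot persist
up to $H_0=4\pi w_c$. Near infinity $H\approx4\pi w_c-(1+\mu)\im\phi$, so a level
curve just below that value would follow $(\sqrt2,\infty)$ and then cross the
upper edge.

The level curve must therefore meet $z_\mu$, at $H_0=S(\mu)>0$. Displacing it
slightly outward gives a deformation of the worldline that passes through
$z_\mu$ and has $H>S$ everywhere else.

{\it Validity of the WKB form.} A WKB solution keeps its form along any path that
avoids turning points and on which its modulus does not decrease~\cite{Olver}.
The function $T$ has no critical point in the wedge, and $\im T=2\pi$ on
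$(\sqrt2,\infty)$. On the upper edge, Eq.~\eqref{eq:ray} gives
$\arg(zT')=-\pi/2-3\alpha/2$. Thus $\re T$ is monotonic there and $\im T$ has a
single minimum. It follows that $T$ maps the wedge onto the region between this
curve and the line $\im T=2\pi$, slit along the real half line
$T\ge T|_{z=1}$. Every point of that region can be reached from the horizon with
$\im T$ nonincreasing, going around the tip of the slit if necessary.
Equation~\eqref{eq:X} hence holds on the deformed contour.

Steepest descent now applies. Differentiating Eq.~\eqref{eq:factor} at $z_\mu$
gives
\be
\frac p{w_c}\frac{d^2\Phi}{d\tau^2}=\frac{\sqrt3\,\Pi'}{36r^2},
\ee
and we obtain
\be
\label{eq:spec}
\tilde\Psi_\lm\simeq\frac{\nu{\cal B}\sigma_\lm}{w_c\Lambda^{7/2}}\,
e^{i\Lambda\Phi(z_\mu)}\,\Gamma(\tfrac12-i\epsilon)\,(\Lambda K)^{i\epsilon}.
\ee
Here ${\cal B}(\mu)$ is a smooth function of modulus $B$, and
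\be
K=-iK_0R\,e^{w_c(t+T-T_0)}\big|_{z_\mu},\qquad \arg K=\chi-\pi/2 .
\ee
Stationarity also gives $S'(\mu)=-b<0$.

\subsection{Time-domain waveform}

The modulus of Eq.~\eqref{eq:spec} falls as $e^{-\chi\epsilon}$ for $\epsilon>0$
and as $e^{-(\pi-\chi)|\epsilon|}$ for $\epsilon<0$. Both rates are positive,
since $a>0$, $\arg R>0$ and $\chi<\pi$. For small $\delta$ the corrections
$O(\epsilon^2/\Lambda)$ do not spoil this decay in the band $|w-w_c|\le\delta$.

Frequencies outside this band and its mirror image do not contribute for
$u\ge u_1$. To see this, lower the frequency contour to $\im w=-\delta'$ outside
the two bands, and let it return smoothly to the real axis in a small region
$|w|<w_1$. No pole is crossed, because the weakly damped QNMs lie near
$w=\pm w_c$~\cite{SZ}. The worldline integral converges at early times when
$\im\omega<0$, and it is continued at the horizon by turning its end toward
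$\im(\omega t)>0$. There are three kinds of contribution.

\begin{itemize}
\item[(a)] On the lowered part, the elementary growth bound for the radial
equation gives $|\tilde\Psi|\le e^{C_1\Lambda}$. The high-frequency end converges
because the phase has no stationary point on the real worldline. This part is of
order $e^{\Lambda(C_1-\delta'u)}$, which is negligible once $\delta'u_1>C_1+2$.
\item[(b)] On the vertical links at the band edges, the integrand starts at
$e^{-\Lambda(S+c\delta)}$. It decreases downward when $u_1$ is large, because of
the factor $e^{\Lambda u\im w}$.
\item[(c)] For $|w|<w_1$, the centrifugal barrier suppresses ${\cal X}$ at
$r\le6$ by $(C_1w_1)^\ell$, which is negligible for small $w_1$. Here we
integrate over frequency first. Integration by parts yields any fixed inverse
power of $u-t$ at the cost of powers of $\Lambda$, so the early part of the
worldline converges.
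\end{itemize}

All three contributions are exponentially smaller than $e^{-\Lambda S}$ and
square integrable in $u$. The band around $w_c$ is inverted with the Mellin
formula
\be
\int\frac{d\epsilon}{2\pi}\,\Gamma(\tfrac12-i\epsilon)Z^{i\epsilon}
=Z^{1/2}e^{-Z},\qquad |\arg Z|<\frac\pi2 .
\ee
With $Z=\Lambda Ke^{-w_cu}$, its contribution is
\be
\label{eq:wave}
\Psi^+_\lm\simeq\frac{\nu{\cal B}\sigma_\lm}{\Lambda^{7/2}}\,
e^{i\Lambda[\Phi(z_\mu)-w_cu]}\,Z^{1/2}e^{-Z}.
\ee
The error is $o(1)$ relative to the peak, both pointwise and in the mean square.

The full mode is $\Psi_\lm=\Psi^+_\lm+(-1)^\ell\bar\Psi^+_{\ell,-m}$. For $\mu<0$
one can use the contour of $\mu=0$, on which $H$ is then only larger. The second
term is therefore at most of exponential order $e^{-\Lambda S(0)}$, and it
matters only when $m$ stays bounded.

The modulus of Eq.~\eqref{eq:wave} peaks at $\re Z=1/2$, that is, at
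$u=w_c^{-1}\ln(2\Lambda\re K)$. This gives Eq.~\eqref{eq:Alm}. For fixed $m$ the
two terms have the same envelope, with relative weights $e^{\pm mb(0)}$, and they
beat rapidly. For even $\ell+m$ we have $|Y|\simeq1/\pi$ and
$|1+2\beta^2|=4.495$, so that
\be
\label{eq:Afixed}
A_\lm\simeq13.3\,\nu\cosh(1.177\,m)\,\Lambda^{-7/2}e^{-1.351\Lambda}.
\ee

\subsection{Comparison with the test-mass fits}

The exponent in Eq.~\eqref{eq:Alm} is $bm-a\Lambda$. This has the form of
Eq.~\eqref{eq:fit}, with $c_1=b$ and $c_2=-a$. The coefficient $c_1$ is thus the
imaginary part of the orbital phase at the emission point. The fit works well
because $b$ changes only from $1.18$ to $0.90$ between $m=0$ and $m=\ell$.

Published data provide a check of both parities. For $\ell=4$,
Eq.~\eqref{eq:Alm} gives $A_{4m}/A_{44}=0.36$, $0.115$ and $0.034$ for $m=3$, $2$
and $1$. The test-mass peak values used in Ref.~\cite{Nagar19} give $0.34$,
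$0.114$ and $0.033$. The overall normalization converges more slowly:
$A_{44}/\nu=0.0085$ from Eq.~\eqref{eq:Alm}, against the published $0.0146$.

\section{Memory at large multipole order}
\label{sec:mem}

We now show that, for fixed $M$ and $L\to\infty$ with $L+M$ even, the
$O(\nu^2)$ memory is
\begin{multline}
\label{eq:main}
\Delta\Psi_{LM}=(-1)^{(L+M)/2}e^{-iM\phi_0}\,\nu^2\,C\,
\Lambda_L^{-9/2}e^{-\kappa\Lambda_L}\\
\times\left[{\cal P}_M(\ln\Lambda_L+\psi_0)+o(1)\right].
\end{multline}
The rate is determined by the quantities $a(\mu)$ and $b(\mu)$ of
Eq.~\eqref{eq:abS} through
\be
\label{eq:kappa}
\cosh\kappa=\frac{\cosh a}{\cosh b},\qquad \tanh b=\mu\tanh a .
\ee
The second equation selects $\mu=\mu_*=0.895$, where $a=1.223$ and $b=0.978$. The
constants are
\be
\kappa=0.647,\qquad C=5.4,\qquad\psi_0=0.31,
\ee
and $\phi_0=\re\phi(z_{\mu_*})$. The $2\pi$-periodic function ${\cal P}_M$ is
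given in Eq.~\eqref{eq:P}. For even $M$ it satisfies $-1.2<{\cal P}_M<-0.45$.

\subsection{Exponential rate}

Expanding Eq.~\eqref{eq:defmem} in modes gives
\be
\label{eq:sum}
{\cal N}_L^2\,\Delta\Psi_{LM}=\sum_{\ell\ell'm}{\cal I}\,{\cal G},
\qquad m'=m-M,
\ee
where
\begin{align}
{\cal I}&={\cal N}_\ell{\cal N}_{\ell'}\int_{u_1}^\infty du\,
\dot\Psi_\lm\dot{\bar\Psi}_{\ell'm'},\\
{\cal G}&=2\pi\int_0^\pi d\theta\,\sin\theta\;
{}_{-2}Y_\lm\;{}_{-2}Y_{\ell'm'}\,Y_{LM},
\end{align}
and the harmonics are evaluated at zero azimuth. By Sec.~\ref{sec:hier} and the
Cauchy-Schwarz inequality, $|{\cal I}|$ is bounded by
$\nu^2e^{-\Lambda S(|\mu|)-\Lambda'S(|\mu'|)}$ times powers of the indices.

To estimate ${\cal G}$, write $Y_{LM}$ as the jump of the Legendre function of
the second kind across the cut $-1\le\cos\theta\le1$. The rest of the integrand
is a polynomial in $\cos\theta$ times $\sin^{|M|}\theta$. The contour can
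therefore be opened into an ellipse, whose two halves are the lines
$\theta=\pi/2+\vartheta\pm i\eta$ with $|\vartheta|\le\pi/2$. Near $\vartheta=0$
this replaces $Y_{LM}$ by
\be
\label{eq:YL}
\frac{(-1)^{(L+M)/2}}{2\pi\sqrt{\cosh\eta}}\,
e^{-\Lambda_L(\eta\mp i\vartheta)} .
\ee

The other two harmonics grow off the real axis. Let
\be
k=\sqrt{1-\frac{\mu^2}{\cosh^2\eta}},\qquad W(\mu,\eta)=\int_0^\eta k\,d\eta,
\ee
and set $\cos\gamma=\mu/\cosh\eta$ and $\varpi=(\ell-m)\pi/2$. The WKB solution
of the angular equation gives, on the upper line and near $\vartheta=0$,
\be
\label{eq:Yspin}
{}_{-2}Y_\lm\simeq\frac{(-1)^me^{-i\varpi-2i\gamma}}{2\pi\sqrt{k\cosh\eta}}\,
e^{\Lambda W(\mu,\eta-i\vartheta)} .
\ee
The value on the lower line is the complex conjugate. The factor $e^{-2i\gamma}$
comes from applying the spin-lowering operator twice, since
$\partial_\theta+m/\sin\theta\simeq\Lambda e^{-i\gamma}$ on this branch. The
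modulus is largest at $\vartheta=0$. Indeed, $\partial_\vartheta\re W$ is the
imaginary part of $(1-\mu^2/\sin^2\theta)^{1/2}$, whose sign is opposite to that
of $\vartheta$.

Up to powers, each term of Eq.~\eqref{eq:sum} is thus bounded by $\nu^2$ times
\be
\label{eq:bound}
\exp\!\big\{\Lambda(W-S)_{|\mu|}+\Lambda'(W-S)_{|\mu'|}-\Lambda_L\eta\big\}
\ee
for every $\eta>0$. Define $\kappa$ as the largest $\eta$ for which
$W(\mu,\eta)\le S(\mu)$ on $[0,1]$. The integral for $W$ is elementary:
\be
W=\hat a-\mu\hat b,\quad \tanh\hat a=\frac{\tanh\eta}k,\quad
\tanh\hat b=\mu\tanh\hat a .
\ee
These expressions satisfy $\partial_\mu W=-\hat b$ and
$\cosh\hat a=\cosh\eta\cosh\hat b$. At $\eta=\kappa$ the curves $W$ and $S$ are
tangent, so $\hat b=b$ and $\hat a=a$. This is Eq.~\eqref{eq:kappa}.

The tangency is unique. At $\eta=\kappa$, the function $\hat b$ increases from $0$
to $\infty$ on $[0,1]$ and equals $0.61$ at $\mu=3/4$. By property (ii) of
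Sec.~\ref{sec:hier}, the derivative $\partial_\mu(S-W)=\hat b-b$ changes sign
only once. At that point $k=0.678$ and
\be
\Sigma\equiv S''-\partial_\mu^2W
=S''+\frac{\tanh\kappa}{k(1-\mu^2)}=4.82 ,
\ee
where $S''=-\im(\phi'/G')=0.61$.

Taking $\eta=\kappa$ in Eq.~\eqref{eq:bound} shows that only terms with $|\mu|$
and $|\mu'|$ near $\mu_*$ can reach the size $e^{-\kappa\Lambda_L}$. Since $m-m'$
is fixed, this also forces $\Lambda'\approx\Lambda$. Taking $\eta$ slightly above
or below $\kappa$, and using $\partial_\eta W=k$, suppresses all terms except
those with
\be
\label{eq:res}
2\Lambda k\approx\Lambda_L .
\ee
The choice $\eta<\kappa$ also makes the sum over large $\Lambda$ converge. The
memory multipole $L$ is therefore produced by the modes with $\ell\approx0.74L$
and $|m|\approx0.895\,\ell$.

\subsection{Prefactor and log-periodic modulation}

It remains to sum the dominant terms and to verify that they do not cancel. This
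is not automatic, because the two parities enter with opposite signs. Modes with
$m<0$ give the mirror image of the flux of modes with $m>0$, so we keep $m>0$ and
double the result. Slowly varying factors are evaluated at $\mu=\mu_*$ and
$\eta=\kappa$.

{\it Time integral.} Let $n=\ell-\ell'$. The profile~\eqref{eq:wave} is
exponentially small at $u_1$, so the integral can be extended to the whole line.
The substitution $X=2\re Z$ gives
\be
\int du\,|Z|e^{-2\re Z-inw_cu}
=\frac{\Gamma(1+in)\,(2\Lambda\re K)^{-in}}{2w_c\sin\chi}.
\ee
The phase $\Lambda\re\Phi(z_\mu)$ has derivative $w_c\re(t+T-T_0)$ with respect
to $\Lambda$, and derivative $-\phi_0$ with respect to $m$. Hence
\begin{multline}
\label{eq:I}
{\cal I}\simeq\frac{\nu^2w_cB^2}{2\Lambda\sin\chi}\,
\sigma_\lm\bar\sigma_{\ell'm'}\,e^{-\Lambda S(\mu)-\Lambda'S(\mu')}\\
\times\Gamma(1+in)\,e^{-in\psi-iM\phi_0},
\end{multline}
with $\psi=\ln(2\Lambda K_0|R|\sin\chi)$. By Eq.~\eqref{eq:res},
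$\psi=\ln\Lambda_L+\psi_0$, where $e^{\psi_0}=K_0|R|\sin\chi/k$. The spectra of
the two modes fall exponentially away from centers that are $nw_c$ apart.
Parseval's identity therefore bounds the terms with large $|n|$ by a factor
$e^{-c|n|}$, and we may take the limit separately for each $n$.

{\it Polarization.} Put $\sinh\zeta=\beta$. At the equator the harmonics satisfy
\be
Y\simeq\frac{(-1)^m\cos\varpi}{\pi(1-\mu^2)^{1/4}},\quad
\frac{Y'}\Lambda\simeq-\frac{(-1)^m\sin\varpi}{\pi(1-\mu^2)^{-1/4}} .
\ee
The two parities in Eq.~\eqref{eq:sigma} then combine into
\be
\sigma_\lm\simeq\frac{(-1)^m\cosh(2\zeta+i\varpi)}{\pi(1-\mu^2)^{1/4}} .
\ee
Together with the phases of Eq.~\eqref{eq:Yspin}, the upper line contributes the
factor
\be
\tfrac14e^{-4i\gamma}\big(e^{2\zeta}+\varsigma e^{-2\zeta}\big)
\big(\varsigma'e^{2\bar\zeta}+e^{-2\bar\zeta}\big),
\ee
where $\varsigma=(-1)^{\ell-m}$ and $\varsigma'=(-1)^{n+M}\varsigma$. The terms
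linear in $\varsigma$ alternate with $m$ and drop out of the smooth sum over $m$.
For the terms that remain, the lower line contributes the complex conjugate. The
two lines together give
\be
\tfrac12\left[c_-+(-1)^{n+M}c_+\right],\quad
c_\pm=\cos(4\gamma\pm4\im\zeta).
\ee
At the tangency point $\gamma=0.745$ and $\im\zeta=0.145$, so that
\be
c_-=-0.738,\qquad c_+=-0.915 .
\ee
The sum over $n$ now yields
\be
\label{eq:P}
{\cal P}_M(\psi)=\tfrac12\left[c_-\,g(\psi)+(-1)^Mc_+\,g(\psi+\pi)\right],
\ee
where, by Poisson summation,
\begin{align}
g(\psi)&=\sum_{n\in\mathbb Z}\Gamma(1+in)\,e^{-in\psi}\nonumber\\
&=2\pi\sum_{l\in\mathbb Z}e^{\psi+2\pi l}\exp\!\left(-e^{\psi+2\pi l}\right).
\end{align}
The function $g$ is positive and $c_\pm$ are both negative. For even $M$, there
is therefore no cancellation at any $\psi$. The mean of ${\cal P}_M$ is $-0.83$,
and the bounds quoted above follow from $|\Gamma(1+in)|^2=\pi n/\sinh\pi n$. For
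odd $M$, the function ${\cal P}_M$ changes sign but does not vanish identically.

{\it Gaussian sums.} To second order, the remaining exponent on the upper line is
\begin{multline}
-\kappa\Lambda_L-\Lambda\Sigma(\mu-\mu_*)^2\\
-i\vartheta\,[2\Lambda k(\mu)-\Lambda_L]-\Lambda\,\partial_\eta k\;\vartheta^2 .
\end{multline}
The $\vartheta$ integral gives a Gaussian of total weight $2\pi$ in the variable
$2\Lambda k-\Lambda_L$. Summing it over $\Lambda$ gives $\pi/k$ and sets
$\Lambda=\Lambda_L/(2k)$. The sum over $m$ gives $(\pi\Lambda/\Sigma)^{1/2}$.
Collecting these factors with those of Eqs.~\eqref{eq:YL}, \eqref{eq:Yspin}
and~\eqref{eq:I}, and using ${\cal N}_L^2\simeq\Lambda_L^4$, we obtain
Eq.~\eqref{eq:main} with
\be
\label{eq:C}
C=\frac{w_cB^2}{4\pi^3k^2\sqrt{1-\mu_*^2}\,\sin\chi}
\left(\frac{2\pi k}{\Sigma\cosh\kappa}\right)^{1/2}.
\ee

The modulation has a simple origin. Modes with different $\ell$ beat at multiples
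of $w_c$, while the time at which the dominant modes peak grows as
$w_c^{-1}\ln L$. The beat phase at that time is proportional to $\ln L$.

\section{Informing EOB models: range of the hierarchy}
\label{sec:range}

We can now compare the two contributions to the same multipole. For fixed $M$ and
even $L+M$, Eqs.~\eqref{eq:Afixed} and~\eqref{eq:main} give
\be
\label{eq:ratio}
\frac{|\Delta\Psi_{LM}|}{A_{LM}}
=\frac{0.40\,\big[|{\cal P}_M|+o(1)\big]}{\cosh(1.177M)}\;
\frac{\nu\,e^{0.704\Lambda_L}}{\Lambda_L}.
\ee
The ratio tends to zero as $\nu\to0$ at fixed $L$. For even $M$ it diverges as
$L\to\infty$ at fixed $\nu$, and it reaches unity at
\be
\label{eq:Lstar}
L_*=\frac{\ln(1/\nu)+\ln\ln(1/\nu)}{S(0)-\kappa}+O(1),
\ee
where $1/[S(0)-\kappa]=1.42$. Whatever integration constant is chosen,
$\max_u|\Psi^{\rm mem}_{LM}|\ge|\Delta\Psi_{LM}|/2$. Beyond $L_*$, the peak of the
memory contribution therefore exceeds the test-mass merger amplitude. The
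Newtonian rescaling of Ref.~\cite{Nagar22} does not help, because at $L\sim L_*$
it differs from a division by $\nu$ only by a relative amount $O(\nu L)$.

The inequality $\kappa<S(0)$ is not a numerical accident. At $\mu=0$ we have
$W=\eta$ and $\partial_\mu W=0$, whereas $S'(0)=-b<0$. As $\eta$ increases, $W$
must touch $S$ before $\eta$ reaches $S(0)$. For the purely exponential
law~\eqref{eq:fit} with constant $0<c_1<-c_2$, the same tangency condition gives
\be
\cosh\kappa=\frac{\cosh c_2}{\cosh c_1},
\ee
so that $\kappa<|c_2|$. The preference for large $m$, which defines the
hierarchy, is also what makes the memory decay more slowly.

The conclusion can be stated without splitting the strain into memory and
nonmemory parts. Integrating Eq.~\eqref{eq:balance} from $u_1$ to infinity shows
that
\be
\left[\Psi_{LM}-4{\cal N}_L^{-2}{\cal M}_{LM}\right]_{u_1}^{\infty}
=\Delta\Psi_{LM}.
\ee
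At order $\nu^2$, the strain and the mass aspect thus cannot both follow the
test-mass hierarchy. At least one of them has multipoles that decay with a rate
no larger than $\kappa$.

With $M=0$ and the mean value $|{\cal P}_0|=0.83$, the ratio~\eqref{eq:ratio}
equals one at $L\approx7$, $9$ and $11.5$ for $q=7$, $32$ and $128$. These figures
are only indicative. They extrapolate asymptotic formulas to moderate $L$, where
Sec.~\ref{sec:hier} shows that the normalization can be off by a factor of order
two. They do suggest that the crossing lies close to the range $\ell\le8$ studied
in Ref.~\cite{Nagar22}.

Two consequences follow for modeling. First, the improved agreement that memory
brings to the $(2,0)$ mode should not be expected to persist at high $L$.
Second, a fit of the form $\nu A^{\rm test}_{LM}[1+O(\nu)]$ for a low-$M$ mode
that includes memory must absorb a coefficient that grows as $e^{0.704L}/L$. It
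is better to compute the memory separately from Eq.~\eqref{eq:defmem}. According
to Eq.~\eqref{eq:res}, this requires accurate modes around $\ell\approx0.74L$ and
$m\approx0.9\,\ell$.

\section{Conclusions}
\label{sec:end}

Reference~\cite{Nagar22} inferred a universal hierarchy of merger amplitudes from
NR and test-mass data with $\ell\le8$. We have derived the test-mass hierarchy at
large $\ell$ and identified a nonlinear effect that limits it at finite mass
ratio.

Our findings are the following.
\begin{itemize}
\item[(i)] The linear merger amplitudes are given by Eq.~\eqref{eq:Alm} for all
$m/\ell$ and both parities. The empirical coefficients $c_1$ and $c_2$ are
imaginary parts of phases at one complex point of the plunge.
\item[(ii)] The memory generated during merger and ringdown is given, for every
fixed $M$, by Eq.~\eqref{eq:main}. Its rate is $\kappa=0.647$, against $1.351$
for the linear modes, and it is modulated periodically in $\ln L$.
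\item[(iii)] The limits $\nu\to0$ and $L\to\infty$ do not commute. The leading
memory term exceeds the test-mass hierarchy above the multipole order of
Eq.~\eqref{eq:Lstar}, which grows only logarithmically with the mass ratio.
\end{itemize}

These are asymptotic results for the coefficients of $\nu$ and $\nu^2$, and they
use the two tabulated properties stated in Sec.~\ref{sec:hier}. We have not
bounded higher orders in $\nu$ uniformly in $L$, so Eq.~\eqref{eq:Lstar} compares
the two leading terms only. We have not evaluated the radiation emitted before
$u_1$. It does not affect any statement above, but it is needed for the total
memory offset since the early inspiral. Memory modes with $M$ proportional to $L$
and spinning black holes remain open, and we have made no new EOB/NR comparison.
Equation~\eqref{eq:main}, including its sign $(-1)^{L/2+1}$ for $M=0$, can be
tested with linear plunge waveforms of the kind computed in
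Refs.~\cite{KCP,Bourg}, with no need to solve the second-order field equations.

\begin{thebibliography}{99}

\bibitem{BD} A.~Buonanno and T.~Damour, Phys. Rev. D {\bf 62}, 064015 (2000).

\bibitem{Nagar22} A.~Nagar, J.~Healy, C.~O.~Lousto, S.~Bernuzzi, and
A.~Albertini, {\it Numerical-relativity validation of effective-one-body
waveforms in the intermediate-mass-ratio regime}, arXiv:2202.05643.

\bibitem{BNZ} S.~Bernuzzi, A.~Nagar, and A.~Zengino\u{g}lu, Phys. Rev. D
{\bf 83}, 064010 (2011), arXiv:1012.2456.

\bibitem{Mitman} K.~Mitman {\it et al.}, Phys. Rev. D {\bf 103}, 024031 (2021),
arXiv:2011.01309.

\bibitem{HK} S.~Hadar and B.~Kol, Phys. Rev. D {\bf 84}, 044019 (2011).

\bibitem{FO} A.~Folacci and M.~Ould El Hadj, Phys. Rev. D {\bf 98}, 084008
(2018).

\bibitem{RS} B.~Rom and R.~Sari, arXiv:2204.11738.

\bibitem{KCP} L.~K\"uchler, G.~Comp\`ere, and A.~Pound, Class. Quantum Grav.
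{\bf 43}, 015018 (2026), arXiv:2506.02189.

\bibitem{Nishimura} N.~Nishimura, A.~Buonanno, G.~Faggioli, M.~van de Meent, and
G.~Khanna, Phys. Rev. D {\bf 113}, 124034 (2026), arXiv:2603.05601.

\bibitem{ABN} S.~Albanesi, S.~Bernuzzi, and A.~Nagar, arXiv:2603.19413.

\bibitem{Chr} D.~Christodoulou, Phys. Rev. Lett. {\bf 67}, 1486 (1991).

\bibitem{BlD} L.~Blanchet and T.~Damour, Phys. Rev. D {\bf 46}, 4304 (1992).

\bibitem{Favata} M.~Favata, Phys. Rev. D {\bf 80}, 024002 (2009).

\bibitem{Cunningham} K.~Cunningham, C.~Kavanagh, A.~Pound, D.~Trestini,
N.~Warburton, and J.~Neef, arXiv:2410.23950.

\bibitem{EN} A.~Elhashash and D.~A.~Nichols, arXiv:2407.19017.

\bibitem{Islam} T.~Islam, S.~E.~Field, G.~Khanna, and N.~Warburton,
arXiv:2109.00754.

\bibitem{Shi} J.-X.~Shi {\it et al.}, arXiv:2603.07469.

\bibitem{Bourg} P.~Bourg {\it et al.}, {\it Dissection of a merger-ringdown
waveform in the small-mass-ratio limit}, arXiv:2609.06861.

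\bibitem{DO} S.~R.~Dolan and A.~C.~Ottewill, Phys. Rev. D {\bf 84}, 104002
(2011), arXiv:1106.4318.

\bibitem{Bucciotti} B.~Bucciotti {\it et al.}, {\it Ringdown nonlinearities in
the eikonal regime}, arXiv:2501.17950.

\bibitem{LL} L.~D.~Landau and E.~M.~Lifshitz, {\it Quantum Mechanics:
Non-Relativistic Theory} (Pergamon, Oxford, 1977), Sec.~51.

\bibitem{Breuer} R.~A.~Breuer, P.~L.~Chrzanowski, H.~G.~Hughes, and
C.~W.~Misner, Phys. Rev. D {\bf 8}, 4309 (1973).

\bibitem{SW} B.~F.~Schutz and C.~M.~Will, Astrophys. J. Lett. {\bf 291}, L33
(1985).

\bibitem{MP} K.~Martel and E.~Poisson, Phys. Rev. D {\bf 71}, 104003 (2005).

\bibitem{HE} S.~Hopper and C.~R.~Evans, Phys. Rev. D {\bf 82}, 084010 (2010),
Appendix C.

\bibitem{Olver75} F.~W.~J.~Olver, Phil. Trans. R. Soc. A {\bf 278}, 137 (1975).

\bibitem{Olver} F.~W.~J.~Olver, {\it Asymptotics and Special Functions}
(Academic Press, New York, 1974), Chaps.~6 and 10.

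\bibitem{SZ} A.~S\'a Barreto and M.~Zworski, Math. Res. Lett. {\bf 4}, 103
(1997).

\bibitem{Nagar19} A.~Nagar, G.~Pratten, G.~Riemenschneider, and R.~Gamba,
Phys. Rev. D {\bf 101}, 024041 (2020), arXiv:1904.09550, Table III.

\end{thebibliography}

\end{document}
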